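\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\BN{\mathbb N}\def\BZ{\mathbb Z}\def\BK{\mathbb K}
\def\BF{\mathbb F}\def\BO{\mathbb O}\def\BW{\mathbb W}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\be{\mathbf e}
\def\bn{\mathbf n}\def\bq{\mathbf q}\def\bL{\mathbf L}\def\bM{\mathbf M}
\def\one{\mathbf 1}
\def\bal{{\bm\alpha}}\def\bom{{\bm\omega}}\def\bxi{{\bm\xi}}
\def\w{\omega}
\DeclareMathOperator{\lclm}{lclm}

\title{Twisting $q$-holonomic sequences by intersecting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twist of a sequence $f_n(q)$ by a root of unity $\w$ is the sequence
$f_n(\w q)$. Garoufalidis and Koutschan proved that twisting, and also
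replacing $q$ by a rational power of itself, preserves $q$-holonomicity
and its multivariate relative, $\partial$-finiteness. Their theorems come
with rank bounds and with algorithms. We give a shorter proof by writing
down the answer: if the left ideal $I$ annihilates $f$, then the
intersection of the rescaled copies $I(\w q,\w^jM)$ annihilates the twist,
where $M$ stands for $q^n$. The rank bound counts the copies, and a
Gr\"obner basis comes from an ordinary intersection of ideals. The theorem
on rational powers follows by intersecting once more.
\end{abstract}

\section{Introduction}

Let $\BK$ be a field of characteristic zero that contains the complex
roots of unity, and let $q$ be an indeterminate. One says that
$(f_n(q))_{n\in\BN}$ is \emph{$q$-holonomic} if there are polynomials
$c_0,\dots,c_d$ over $\BK$, with $c_d\neq0$, such that
\begin{equation}\label{eq.rec}
  \sum_{j=0}^d c_j(q,q^n)\,f_{n+j}(q)=0\qquad(n\in\BN).
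\end{equation}
Such sequences go back to Zeilberger~\cite{Z}, and the colored Jones
polynomial of any knot is an example~\cite{GL1}. For several variables
$\bn=(n_1,\dots,n_r)$ and $\bq=(q_1,\dots,q_s)$, fix indices
$a_1,\dots,a_r\in\{1,\dots,s\}$ and put
$\bq^\bn=(q_{a_1}^{n_1},\dots,q_{a_r}^{n_r})$. A sequence $f_\bn(\bq)$ is
\emph{$\partial$-finite}~\cite{CS} if in each direction $n_k$ it obeys a
nonzero linear recurrence whose coefficients are polynomials in $\bq$
and $\bq^\bn$.

Garoufalidis and Koutschan~\cite[Theorems 1 and 3]{GK} showed that this
class is effectively closed under $q\to\w q$, for $\w^m=1$, and under
$q\to q^\alpha$, for rational $\alpha$. The obstacle to twisting is that
$q^n$ turns into $\w^nq^n$. They avoid the factor $\w^n$ by searching for
recurrences in the subalgebra where only powers of $q^{mn}$ occur. An
ansatz is reduced modulo a Gr\"obner basis, each resulting equation is
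split by comparing coefficients, and equations are counted against
unknowns. The Gr\"obner basis and the rank bound then come from an adapted
FGLM algorithm~\cite{FGLM} and a second count. The counts can be rephrased
as the tower law for a field extension, but the part of the ideal that
lies in the subalgebra still has to be computed. Belletti~\cite{Be}
recently settled the conjecture of~\cite{GK} on multivariate $q$-holonomic
sequences, and his proof passes through the same subalgebra.

The purpose of this note is to show that the search is unnecessary. On
each residue class of $n$ the factor $\w^n$ is a constant, so the naive
substitution already gives valid recurrences on that class. The operators
that are obtained in this way for every class form an intersection of $m$
subspaces of known codimension, and this intersection is the desired
ideal. The proof of Theorem~\ref{thm.twist} is the verification of this
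formula. It involves no subalgebra or field extension, no ansatz, and no
special algorithm. The rank bounds and the effectivity statements
of~\cite{GK} are retained in full, and the only tool we quote is
Buchberger's algorithm, which is needed there as well.

The ingredients have precedents. Garoufalidis and van der Veen~\cite{GV}
split $n$ into residue classes to study the numerical sequence $f_n(\w)$.
Forming a common multiple of conjugates is the idea behind norms and
Graeffe's root squaring. For difference operators it appears, with the
shift rescaled instead of $q^n$, in the work of Bou KaedBey, van Hoeij and
Tsui~\cite[Section~4]{BHT}. We are not aware of an earlier occurrence of
formula~\eqref{eq.J} below.

\section{Twisting as an Intersection}

\subsection{Operators, Left Ideals and Conjugates}\label{sub.notation}

Let $\BF=\BK(\bq,\bM)$ with $\bM=(M_1,\dots,M_r)$. The Ore algebra
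$\BO=\BF\langle L_1,\dots,L_r\rangle$ consists of the finite sums
$P=\sum_\bb c_\bb(\bq,\bM)\bL^\bb$, whose coefficients are always written
on the left. All variables commute, except that $L_kM_k=q_{a_k}M_kL_k$.
An operator is applied to a sequence by
\[
  (Pf)_\bn(\bq)=\sum_\bb c_\bb(\bq,\bq^\bn)\,f_{\bn+\bb}(\bq).
\]
The values $f_\bn(\bq)$ may be rational functions, or may lie in any other
$\BK(\bq)$-vector space of functions or series to which the substitution
under study can be applied.

Since the coefficients have denominators, let us spell out the meaning of
$Pf=0$. We require $(Pf)_\bn=0$ for \emph{almost all} $\bn$, that is,
whenever $p(\bq,\bq^\bn)\neq0$, for some nonzero polynomial $p$.
Equivalently, $P$ times a suitable nonzero polynomial on the left is a
polynomial recurrence valid for all $\bn$. The operators with $Pf=0$ form
a left ideal. The \emph{rank} of a left ideal is its codimension in the
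left $\BF$-vector space $\BO$, and ideals of finite rank are called
\emph{zero-dimensional}. A sequence is $\partial$-finite exactly when such
an ideal annihilates it. Indeed, recurrences of orders $d_1,\dots,d_r$ in
the $r$ directions generate an ideal of rank at most $d_1\cdots d_r$, and
$1,L_k,\dots,L_k^R$ are linearly dependent modulo an ideal of rank $R$.

Fix a monomial order on the $\bL^\bb$. A Gr\"obner basis of a left ideal
$I$ is a finite subset of $I$ such that the leading monomial of every
nonzero element of $I$ is divisible by that of a member. The rank of $I$
is the number of monomials that are not leading monomials of elements
of~$I$. Buchberger's algorithm works in Ore algebras such as
$\BO$~\cite{CS,Kr}. From generators of $I$ it computes the \emph{reduced}
Gr\"obner basis: its members are monic, and none of their other monomials
is the leading monomial of an element of $I$. It also computes
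intersections of left ideals, by eliminating a central variable $t$ in the
textbook formula~\cite[Chapter~4]{CLO}
\begin{equation}\label{eq.cap}
  I\cap I'=\BO\cap\bigl(\BO[t]\,tI+\BO[t]\,(1-t)I'\bigr).
\end{equation}
(For $\subseteq$ write $P=tP+(1-t)P$; for $\supseteq$ set $t=1$ and $t=0$.)

Given positive integers $m_1,\dots,m_s$, consider the finite groups
\[
  \Omega=\{\bom\in\BK^s:\w_j^{m_j}=1\text{ for all }j\},\qquad
  \Xi=\{\bxi\in\BK^r:\xi_k^{m_{a_k}}=1\text{ for all }k\}.
\]
Tuples are multiplied entrywise. For $\bom\in\Omega$ and $\bxi\in\Xi$, the
\emph{conjugates} of an operator $P$ and of a set $I$ of operators are
\[
  P_{\bom,\bxi}=\sum_\bb c_\bb(\bom\bq,\bxi\bM)\,\bL^\bb,\qquad
  I_{\bom,\bxi}=\{P_{\bom,\bxi}:P\in I\}.
\]
A conjugate of a left ideal need not be a left ideal, because $\bq$ occurs
in the commutation rule.

\subsection{Main Theorems}

\begin{theorem}[{cf.\ \cite[Theorem 1]{GK}}]\label{thm.twist}
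Suppose that $f_\bn(\bq)$ is $\partial$-finite, annihilated by a left
ideal $I$ of rank $R$, and let $\bom\in\Omega$. Then
\begin{equation}\label{eq.J}
  J_\bom=\bigcap_{\bxi\in\Xi} I_{\bom,\bxi}
\end{equation}
is a left ideal of rank at most $R\cdot m_{a_1}\cdots m_{a_r}$ that
annihilates $g_\bn(\bq)=f_\bn(\bom\bq)$. In particular, $g$ is
$\partial$-finite. A Gr\"obner basis of $J_\bom$ can be computed from
generators of $I$.
\end{theorem}

\begin{proof}
Conjugation applies an automorphism of $\BF$ to all coefficients, so each
$I_{\bom,\bxi}$ is a subspace of codimension $R$. Hence $J_\bom$ has
codimension at most $R\,|\Xi|=R\cdot m_{a_1}\cdots m_{a_r}$. The
commutation rule gives
\begin{equation}\label{eq.shift}
  L_k\,P_{\bom,\bxi}=(L_kP)_{\bom,\bxi'},
\end{equation}
where $\bxi'$ is $\bxi$ with its $k$-th entry divided by $\w_{a_k}$. Since
$\bxi\mapsto\bxi'$ permutes $\Xi$, we get $L_kJ_\bom\subseteq J_\bom$, so
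$J_\bom$ is a left ideal.

The substitution $\bq\to\bom\bq$ turns $\bq^\bn$ into $\bom^\bn\bq^\bn$,
where $\bom^\bn=(\w_{a_1}^{n_1},\dots,\w_{a_r}^{n_r})\in\Xi$. Therefore
\begin{equation}\label{eq.key}
  (P_{\bom,\bxi}\,g)_\bn(\bq)=(Pf)_\bn(\bom\bq)
  \qquad\text{whenever }\bom^\bn=\bxi .
\end{equation}
So an element of $I_{\bom,\bxi}$ annihilates $g$ at almost all $\bn$ with
$\bom^\bn=\bxi$. An element of $J_\bom$ does this for each of the finitely
many $\bxi$, and thus $J_\bom\,g=0$.

For $\bom=\one$ we have $\bxi'=\bxi$ in~\eqref{eq.shift}, so conjugation
is a ring automorphism, and $I_{\one,\bxi}$ is the left ideal generated by
the conjugates of the generators of $I$. Hence~\eqref{eq.cap} yields a
Gr\"obner basis of $J_\one$. The substitution $\bq\to\bom\bq$ maps
$J_\one$ onto $J_\bom$ and changes no leading monomial, so it carries this
basis to a Gr\"obner basis of $J_\bom$.
\end{proof}

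For $r=1$ an intersection of principal left ideals is generated by the
least common left multiple of their generators, so the theorem takes the
following form.

\begin{corollary}\label{cor.twist}
If $P(q,M,L)$ has order $d$ and annihilates $f_n(q)$, and $\w$ is a root
of unity of order $m$, then $f_n(\w q)$ is annihilated by the operator
\[
  \lclm\bigl(P(q,M,L),\,P(q,\w M,L),\,\dots,\,P(q,\w^{m-1}M,L)\bigr)
  \Big|_{q\to\w q},
\]
whose order is at most $md$.
\end{corollary}

The second closure property is obtained by intersecting over all twists.

\begin{theorem}[{cf.\ \cite[Theorem 3]{GK}}]\label{thm.subs}
Let $f$, $I$ and $R$ be as in Theorem~\ref{thm.twist}, and let
$\alpha_1,\dots,\alpha_s$ be nonzero rational numbers with denominators
$m_1,\dots,m_s$. Then
$g_\bn(\bq)=f_\bn(q_1^{\alpha_1},\dots,q_s^{\alpha_s})$ is
$\partial$-finite. From generators of $I$ one can compute a Gr\"obner
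basis of a left ideal $J$ that annihilates $g$ and has rank at most
$R\cdot m_1\cdots m_s\cdot m_{a_1}\cdots m_{a_r}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.twist} and~\eqref{eq.cap},
\[
  H=\bigcap_{\bom\in\Omega}J_\bom
   =\bigcap_{(\bom,\bxi)\in\Omega\times\Xi}I_{\bom,\bxi}\ \subseteq\ I
\]
is a left ideal of rank at most $R\,|\Omega|\,|\Xi|$, which is the stated
bound, and we can compute its reduced Gr\"obner basis $G$. Every
conjugation maps $H$ to itself. For $B\in G$, the difference
$B_{\bom,\bxi}-B$ therefore lies in $H$. It involves only non-leading
monomials of $B$, so it is zero.

The coefficients of $B$ are thus invariant under $\Omega\times\Xi$, which
makes them rational functions of the $q_j^{m_j}$ and the $M_k^{m_{a_k}}$.
(Multiply numerator and denominator by the other conjugates of the
denominator. Both become invariant polynomials, and these contain only
invariant monomials.) Consequently $q_j\to q_j^{\alpha_j}$,
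$M_k\to M_k^{\alpha_{a_k}}$ turns $B$ into an operator $B'\in\BO$ with the
same leading monomial, and
\[
  (B'g)_\bn(\bq)=(Bf)_\bn(q_1^{\alpha_1},\dots,q_s^{\alpha_s})=0
\]
for almost all $\bn$. Let $J$ be the left ideal generated by the $B'$.
Then $Jg=0$, and every leading monomial of $H$ is one of $J$, so the rank
of $J$ is at most that of $H$. Buchberger's algorithm supplies a Gr\"obner
basis of $J$.
\end{proof}

\begin{corollary}
If $f_n(q)$ satisfies~\eqref{eq.rec} and $\alpha\neq0$ is rational with
denominator $m$, then $f_n(q^\alpha)$ satisfies a recurrence of the same
kind of order at most $m^2d$.
\end{corollary}

The condition $\alpha_j\neq0$ is left unstated in~\cite{GK}, but the
theorem is false without it; see Example~\ref{ex.zero}.

The same idea applies to multivariate $q$-holonomic sequences in the sense
of Sabbah. Let $s=1$, let $\BW_N$ be the $\BK(q)$-span of the monomials
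$\bM^\ba\bL^\bb$ with $\ba,\bb\in\BN^r$ of total degree at most $N$, and
put $h_f(N)=\dim_{\BK(q)}\BW_Nf$ for $f\colon\BZ^r\to\BK(q)$. Then $f$ is
$q$-holonomic if and only if $h_f(N)=O(N^r)$~\cite[Section~3]{GL2}.
Closure of this class under twisting is part of \cite[Conjecture~5]{GK}.
Belletti~\cite{Be} deduced it from his characterization of
$q$-holonomicity by an elimination property. Here is a direct argument,
which also gives a bound.

\begin{proposition}
If $\w^m=1$ and $g_\bn(q)=f_\bn(\w q)$, then $h_g(N)\le m^r\,h_f(N)$ for
all $N$. In particular, $g$ is $q$-holonomic if $f$ is.
\end{proposition}

\begin{proof}
The space $V=\{P\in\BW_N:(Pf)_\bn=0\text{ for all }\bn\}$ has codimension
$h_f(N)$ in $\BW_N$, and so does each of its $m^r$ conjugates
$V_{\w,\bxi}$. By~\eqref{eq.key}, their intersection annihilates $g$ at
every $\bn$.
\end{proof}

The following examples can be checked by hand.

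\begin{example}\label{ex.twist}
The product $(q;q)_n=(1-q)\cdots(1-q^n)$ is annihilated by $L-1+qM$. For
$\w=-1$ we need the least common left multiple of the two operators
$L-1\pm qM$, which is
\[
  A=(L-q\mp q^2M)(L-1\pm qM)=L^2-(1+q)L+q-q^3M^2 .
\]
Replacing $q$ by $-q$ shows that $g_n=(-q;-q)_n$ satisfies
$g_{n+2}-(1-q)g_{n+1}-(q-q^{2n+3})g_n=0$.
\end{example}

\begin{example}
For the same sequence and $\alpha=1/2$, the ideal $H$ is generated by
\[
  \lclm\bigl(A,A|_{q\to-q}\bigr)=L^4-(1+q^2)L^3+q^2(1+q^2)(1-q^4M^2)L
  -q^4(1-q^2M^2)(1-q^4M^2).
\]
Halving the exponents of $q$ and $M$ gives an annihilator of
$(\sqrt q;\sqrt q)_n$, in agreement with \cite[Example~3]{GK}.
\end{example}

\begin{example}\label{ex.zero}
The polynomials $f_n(q)=(q;q)_n/(1-q)^n$ form a $q$-holonomic sequence,
but $f_n(q^0)=n!$ does not. To see this, let
$\sum_{a,b}q^aM^bC_{a,b}(L)$ annihilate $n!$, with $C_{a,b}\in\BK[L]$. For
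large $n$ the exponents $a+bn$ are distinct, so each $C_{a,b}$ annihilates
$n!$ for large $n$. The polynomials $(n+j)!/n!$ have distinct degrees in
$n$, and hence every $C_{a,b}$ is zero.
\end{example}

\subsection{Algorithms}

The procedure contained in Theorem~\ref{thm.twist} has three steps.

\medskip
\noindent\textsc{Algorithm 1.}
\textbf{Input:} generators of $I$, and $\bom\in\Omega$.
\textbf{Output:} a Gr\"obner basis of $J_\bom$.
\begin{enumerate}
\item For each $\bxi\in\Xi$, replace $\bM$ by $\bxi\bM$ in the generators.
\item Compute the reduced Gr\"obner basis of the intersection $J_\one$ of
  the resulting left ideals.
\item Replace $\bq$ by $\bom\bq$ in this basis.
\end{enumerate}
For Theorem~\ref{thm.subs} one intersects the outputs for all
$\bom\in\Omega$ and then substitutes the rational powers. Step~2 is the
usual closure operation for sums of $\partial$-finite sequences. It
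computes with roots of unity, and we do not claim that it is faster than
the method of~\cite{GK}. The two methods do lead to the same ideal, since
the latter substitutes $\bq\to\bom\bq$ in a Gr\"obner basis of
\[
  I^\circ=I\cap
  \BK\bigl(\bq,M_1^{m_{a_1}},\dots,M_r^{m_{a_r}}\bigr)\langle\bL\rangle .
\]

\begin{proposition}\label{prop.same}
The reduced Gr\"obner basis of $J_\one$ is also that of $I^\circ$.
\end{proposition}

\begin{proof}
Elements of $I^\circ$ are fixed by $\bM\to\bxi\bM$, so
$I^\circ\subseteq J_\one$. These maps also preserve $J_\one\subseteq I$.
As in the proof of Theorem~\ref{thm.subs}, they fix each member of its
reduced Gr\"obner basis, which therefore lies in $I^\circ$.
\end{proof}

\section{An Application in Quantum Topology}

The colored Jones polynomial $J_{K,n}(q)$ of a knot $K$ has an
annihilating operator $A_K$ of least order~\cite{GL1}, known as the
noncommutative $A$-polynomial. In order to study the Kashaev invariant
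near a root of unity $\w$ of order $m$, Garoufalidis and Koutschan
introduce an operator $A_{K,\w}$ that annihilates $J_{K,n}(\w q)$. They
define it as the output of their algorithm on the input $A_K$.
Corollary~\ref{cor.twist} and Proposition~\ref{prop.same} turn this
definition into a formula: up to a nonzero left factor in $\BK(q,M)$,
\[
  A_{K,\w}=\lclm\bigl(A_K(q,\w^jM,L):0\le j<m\bigr)\Big|_{q\to\w q}.
\]

\end{document}
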